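\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Th}{\Theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Linear algebras with the same algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two linear algebras over an infinite field have equivalent categories of algebraic sets if and only if they become geometrically equivalent after a twist of the scalars and an invertible mutation of the product. Nothing is assumed about the equivalence or about the identities of the algebras. For commutative, associative and Lie algebras over a commutative ring, this criterion is valid for all algebras exactly when the ring has no finite residue field.
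\end{abstract}

\maketitle

\centerline{INTRODUCTION}

\subsection{}
The solution sets of systems of equations in an algebra $H$ form a category $K(H)$. B.~Plotkin \cite{Pl} asked when $K(H_1)$ and $K(H_2)$ are isomorphic, and when they are equivalent. We study these questions for linear algebras over a commutative ring $P$. The principal examples are the varieties $\Com$-$P$ and $\Ass$-$P$ of commutative associative and of associative algebras with unit, and the variety $\Lie$-$P$.

The answers in \cite{Pl} carry two restrictions. The functor must be \emph{correct}: it must respect affine spaces and the embeddings of algebraic sets into them. Also, each $H_i$ must generate the whole variety, which is automatic in $\Com$-$P$ over an infinite field. Under these restrictions, two commutative algebras or two Lie algebras over an infinite field have the same geometry precisely when they are geometrically equivalent up to a field automorphism \cite[Theorems 9 and 11]{Pl}. The Lie case rests on \cite{MPP}.

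Correctness is a real restriction. For the rings $\F_2$ and $\F_3$ both categories are equivalent to the category of finite sets (cf.\ \cite{St}), but the affine spaces have $2^m$ and $3^n$ points. The question without correctness is raised again in \cite[Problem 1]{PP}.

\subsection{}
The associative analogue of Plotkin's theorems, in which opposite algebras are also allowed, was conjectured in \cite[\S7.2]{Pl}. Over an infinite field it follows from the work of Berzins \cite{Be} and of Plotkin and Zhitomirski \cite{PZ}. Tsurkov found the automorphisms of the category of free algebras for the variety of all linear algebras over an infinite field, where the products $\alpha xy+\beta yx$ appear \cite{T1}. In characteristic zero he did the same for commutative, power-associative, alternative and Jordan algebras, and for anticommutative varieties defined over $\mathbb Z$ \cite{T2}. These results apply to correct functors and to particular varieties. Arbitrary autoequivalences of the category of \emph{all} commutative, or all associative, algebras over a domain were described by Clark and Bergman \cite{CB}. Van Dobben de Bruyn \cite{DB} treated the category of all commutative algebras over any ring.

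\subsection{}
We remove both restrictions. Write $H^{(\alpha)}$ for the module $H$ with the product $\alpha xy+(1-\alpha)yx$.

Let $P$ be an infinite field, and let $H_1,H_2$ be arbitrary nonzero $P$-algebras, not necessarily associative. We prove the equivalence of the following conditions (Theorem~\ref{main}):
\begin{enumerate}
\item[1)] $K(H_1)$ and $K(H_2)$ are equivalent.
\item[2)] $K(H_1)$ and $K(H_2)$ are isomorphic.
\item[3)] $K(H_1)$ and $K(H_2)$ are correctly isomorphic.
\item[4)] For some $\alpha$ with $2\alpha\ne1$, the algebra $H_2$ is geometrically equivalent to an algebra semi-isomorphic to $H_1^{(\alpha)}$.
\end{enumerate}

For algebras with unit and for Lie algebras the theorem extends to every commutative ring without finite residue fields, and to torsion-free algebras over infinite domains. For associative algebras with unit it holds over any commutative ring, provided the identities of $H_1$ remain valid in $H_1[t]$.

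The condition on the ring is exact. Over every finite field we construct commutative algebras, and Lie algebras, which satisfy 3) but not 4). Thus in each of $\Com$-$P$, $\Ass$-$P$ and $\Lie$-$P$ the criterion holds for all algebras if and only if $P$ has no finite residue field (Theorem~\ref{ring}).

\subsection{}
Section 1 fixes the terminology. Section 2 reduces the problem to equivalences of varieties, by known methods. These equivalences are described in Section 3 for algebras with unit and in Section 4 for algebras without unit. Section 5 contains the general theorem. Section 6 applies it to the three classical varieties and gives the counterexamples.

\section{Basic definitions}

\subsection{Categories of algebraic sets}
Throughout, $P$ is a commutative ring with $1$, and an \emph{algebra} is a $P$-module with a bilinear product. For algebras \emph{with unit} the element $1$ belongs to the signature, and for algebras \emph{without unit} it does not. We only compare algebras of the same signature. An algebra without unit is \emph{anticommutative} if it satisfies $x^2=0$.

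Let $\Th=\Var(H)$. By a free algebra we always mean a free algebra $W(X)$ of $\Th$ with $X$ finite. Its elements are \emph{words}, and they define the \emph{verbal operations} of $H$. The objects of $K(H)$ are the solution sets of systems of equations $w=w'$ in the affine spaces $H^X$. The morphisms are the maps given by words. So $K(H)$ depends only on the set $H$ and its verbal operations. An isomorphism $K(H_1)\to K(H_2)$ is \emph{correct} if it and its inverse take affine spaces to affine spaces, and take the inclusion of an algebraic set in its affine space to such an inclusion.

Let $C(H)$ be the category of finitely generated algebras that embed in a cartesian power of $H$, the zero algebra included. It contains the free algebras and is dual to $K(H)$ \cite[\S1.2]{Pl}. The algebras $H_1,H_2$ are \emph{geometrically equivalent} if $C(H_1)=C(H_2)$; see \cite[\S2.1]{Pl}. In that case they have the same identities, and matching the two solution sets of each system gives a correct isomorphism $K(H_1)\to K(H_2)$.

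\subsection{Semi-isomorphisms and mutations}
Put $P_H=P/\Ann_PH$ and $[x,y]=xy-yx$.

\begin{defn}
A \emph{semi-isomorphism} $H\to H'$ is a ring isomorphism which is semilinear with respect to some ring isomorphism $P_H\to P_{H'}$.
\end{defn}

\begin{defn}
The \emph{mutation} $H^{(\alpha)}$, $\alpha\in P$, is the module $H$ with the product $x\circ y=\alpha xy+(1-\alpha)yx$. It is \emph{admissible} if $H$ satisfies $\gamma(2\alpha-1)[x,y]=[x,y]$ for some $\gamma\in P$.
\end{defn}

This construction is due to Albert \cite{Al}. Over a field, admissibility means that $2\alpha\neq1$ or that $H$ is commutative, and in the latter case $H^{(\alpha)}=H^{(1)}=H$. For an admissible mutation we have $(H^{(\alpha)})^{(\alpha\gamma)}=H$. Hence admissible mutations, like semi-isomorphisms, preserve the set of verbal operations.

\subsection{Conditions on the scalars}

\begin{defn}
An algebra $H$ \emph{has enough scalars} if every polynomial in $H[t]$ that vanishes at all $t\in P$ is zero. It is \emph{stable} if $H[t]\in\Var(H)$.
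\end{defn}

\begin{prop}\label{scalars}
\textup{(i)} $H$ has enough scalars if $P$ has no finite residue field, or if $H$ is torsion-free over an infinite domain $P$.

\textup{(ii)} If $H$ has enough scalars, then $H$ is stable and the free algebras of $\Var(H)$ have enough scalars.

\textup{(iii)} If $H$ is stable, then $A[t]\in\Var(H)$ for all $A\in\Var(H)$, and the free algebras are graded by the degrees in the generators.
\end{prop}

\begin{proof}
(i) If $\sum_{i\le n}\lambda^ih_i=0$ for all $\lambda$, then each Vandermonde determinant of order $n+1$ annihilates all $h_i$. In the first case no maximal ideal contains all these determinants. In the second case one of them is nonzero.

(ii) If $f=0$ is an identity of $H$, then $f(h_1(t),\dots,h_k(t))$ vanishes on $P$ and so is zero. Free algebras embed in powers of $H$.

(iii) The algebras $A$ with $A[t]\in\Var(H)$ form a variety containing $H$. Substituting $tx$ for $x$ in an identity shows that its components homogeneous in $x$ are identities.
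\end{proof}

We shall often use the following consequence. If $H$ has enough scalars and $w(\lambda x,y)=\lambda w(x,y)$ for all $\lambda\in P$, then the word $w$ is homogeneous of degree one in $x$. The same applies to the total degree.

\section{Equivalences of varieties}

\subsection{From algebraic sets to varieties}
Let $H_1,H_2$ be nonzero algebras. Put $\Th_i=\Var(H_i)$ and $P_i=P_{H_i}$, and write $W_i(X)$ for the free algebras of $\Th_i$. The next argument is standard in the Morita theory of varieties; compare \cite{Mc,Po}.

\begin{prop}\label{extend}
If $K(H_1)$ and $K(H_2)$ are equivalent, then there is an equivalence of categories $\Phi:\Th_1\to\Th_2$ such that $\Phi H_1$ is geometrically equivalent to $H_2$.
\end{prop}

\begin{proof}
Let $F:C(H_1)\to C(H_2)$ be an equivalence. In $C(H_i)$, as in $\Th_i$, the monomorphisms are the injections, since $W_i(x)$ is an object. A morphism is surjective exactly when it factors through no proper subobject. The objects of $C(H_i)$ that are projective with respect to surjections are the retracts of free algebras. Hence $F$ restricts to an equivalence between the categories $\mathcal P_i$ of these retracts.

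By Lawvere's description of varieties \cite{La}, $A\mapsto\Hom(-,A)$ is an equivalence of $\Th_i$ with the category of contravariant set-valued functors on free algebras that take finite coproducts to products. Such functors extend to retracts uniquely up to isomorphism, so we may use $\mathcal P_i$ in place of the free algebras. We obtain an equivalence $\Phi:\Th_1\to\Th_2$ with $\Hom(FU,\Phi A)\cong\Hom(U,A)$, naturally in $U\in\mathcal P_1$. In particular, $\Phi A\cong FA$ for $A\in C(H_1)$.

An equivalence of varieties preserves products and embeddings. It also preserves finite generation, which means that the algebra is not a directed union of proper subalgebras. Therefore $C(\Phi H_1)=C(H_2)$.
\end{proof}

In Sections 2--4, $\Phi:\Th_1\to\Th_2$ is an equivalence and $\Psi$ is a quasi-inverse. The algebra $Q=\Psi W_2(x)$ is finitely generated and projective, so it is a retract of a free algebra. If $\xi$ is a free generator of $\Phi Q$, we have natural bijections
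\begin{equation}\label{rep}
\Hom(Q,A)\to\Phi A,\qquad g\mapsto\Phi(g)\xi .
\end{equation}

\subsection{Verbal operations}
We use the method of \cite{PZ} in the following form.

\begin{prop}\label{verbal}
Suppose that we are given bijections $\theta_W:W\to\Phi W$, natural in the free algebra $W$, or an element $e$ which freely generates $\Phi W_1(x)$. Then there are bijections $\theta_A:A\to\Phi A$, natural in $A\in\Th_1$, which extend the given ones or satisfy $\theta(x)=e$, respectively.

The operations carried from $\Phi A$ to $A$ by such bijections are given by words independent of $A$, and the old operations are words in the new ones. If $H_1$ is stable and the new structure is $A^{(\alpha)}$, then this mutation is admissible.
\end{prop}

\begin{proof}
In the first case put $e=\theta(x)$. Let $s_a$ denote the homomorphism from the free algebra of rank one with $x\mapsto a$, and put $\theta_A(a)=\Phi(s_a)e$. This map is bijective exactly when $s_e:W_2(x)\to\Phi W_1(x)$ induces a bijection on $\Hom(-,\Phi A)$. In the first case this holds for free $A$, hence for their retracts, hence for $A=W_1(x)$ and $A=Q$. So in both cases $s_e$ is an isomorphism, and all $\theta_A$ are bijective.

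The natural operations on the algebras of a variety are exactly those given by words. This proves the second assertion. For the last one, write $xy$ as a word in the operations of $W_1(x,y)^{(\alpha)}$ and take the bilinear component. We get $xy=\alpha'x\circ y+\beta'y\circ x$, whence $[x,y]=(\alpha'-\beta')(2\alpha-1)[x,y]$.
\end{proof}

\subsection{Abelian and nilpotent algebras}
In this subsection the algebras are without unit. Let $A^n$ be the span of all products of at least $n$ elements of $A$. We call $A$ \emph{abelian} if $A^2=0$, and \emph{nilpotent} if some $A^n=0$. The abelian algebras of $\Th_i$ are exactly the modules over the ring $R_i=P/\Ann_P(W_i(x)/W_i(x)^2)$.

\begin{prop}\label{abelian}
$\Phi$ preserves abelian algebras, nilpotent algebras and the quotient maps $A\to A/A^2$. There are a ring isomorphism $\sigma:R_1\to R_2$, an invertible $R_1$-module $E$, and $\sigma$-semilinear isomorphisms $E\otimes M\cong\Phi M$, natural in the abelian algebra $M$.
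\end{prop}

\begin{proof}
A subalgebra $Z\subset A$ satisfies $ZA=AZ=0$ if and only if some homomorphism $Z\times A\to A$ restricts to the inclusion on each factor. This condition is categorical. An algebra is abelian if $Z=A$ satisfies it. It is nilpotent if and only if finitely many successive quotients by such subalgebras reduce it to zero. The map $A\to A/A^2$ is the universal map to an abelian algebra. The last assertion is Morita's description of the equivalences between module categories over commutative rings \cite[Chapter II]{Ba}.
\end{proof}

If $H_i$ is stable or anticommutative, then $R_i=P_i$. When this holds for both $i$, we \emph{identify the scalars}: we regard the algebras of $\Th_2$ as $P_1$-algebras through $\sigma$, and replace $P$ by $P_1$. This changes algebras only by semi-isomorphisms. Afterwards $\Phi$ and $\Psi$ are $P$-linear on modules.

\section{Algebras with unit}

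\subsection{Dual numbers}
Let $H_1,H_2$ be algebras with unit, and let $H_1$ be stable. We recover the scalars from square-zero extensions, an idea of Beck which is also used in \cite{DB}. The product then gives a natural map $\Phi A\to A$.

The initial object of $\Th_i$ is $P_i$, so $\Phi P_1=P_2$. The $P_i$-algebras $N$ without unit for which $P_i\oplus N\in\Th_i$ form a variety $\Th_i^+$. It is equivalent to the category of algebras in $\Th_i$ equipped with a homomorphism to $P_i$. So $\Phi$ induces an equivalence $\Phi^+:\Th_1^+\to\Th_2^+$, to which we apply Proposition~\ref{abelian}. Write $A[\ep]=A[t]/(t^2)$. Since $P_1[\ep]\in\Th_1$, we have $R_1=P_1$.

For $A\in\Th_1$, the algebra $P_1\oplus A\ep$ is the pullback of $A[\ep]\to A\leftarrow P_1$. As $\Phi$ preserves pullbacks,
\begin{equation}\label{kernel}
\ker\bigl(\Phi(A[\ep])\to\Phi A\bigr)=\Phi^+(A\ep)=E\otimes A .
\end{equation}
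The subalgebra $\Phi A\subset\Phi(A[\ep])$ acts on this ideal by left multiplication. For $b\in\Phi A$ the map $e\mapsto b\cdot(e\otimes1)$ from $E$ to $E\otimes A$ is linear over $R_2$, hence over $P_1$. Since $E$ is invertible, there is a unique $u_A(b)\in A$ such that
\[
b\cdot(e\otimes1)=e\otimes u_A(b)\qquad(e\in E).
\]
The maps $u_A:\Phi A\to A$ are additive and natural, and $u_A(1)=1$.

\subsection{Algebras with enough scalars}

\begin{prop}\label{unital}
Let $H_1,H_2$ be algebras with unit which have enough scalars. After the scalars are identified, $\Phi$ is isomorphic to an admissible mutation $A\mapsto A^{(\alpha)}$.
\end{prop}

\begin{proof}
Both algebras are stable, so $R_i=P_i$ and we may identify the scalars. Then $u_A$ is linear. The same construction for $\Psi$ gives linear maps $u'_B:\Psi B\to B$. The composite
\[
A\cong\Psi\Phi A\xrightarrow{\ u'_{\Phi A}\ }\Phi A\xrightarrow{\ u_A\ }A
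\]
is natural, so it is given by a word $w(x)$. It is linear, so $w(x)=cx$, and it fixes $1$, so $c=1$. Thus every $u_A$ is surjective and every $u'_{\Phi A}$ is injective. By symmetry every $u'_B$ is surjective. Hence $u'_{\Phi A}$ and $u_A$ are bijective.

Carry the product of $\Phi A$ to $A$ by $u_A$. It is given by a word and is bilinear, so it equals $\alpha xy+\beta yx$. Its unit is $1$, so $\alpha+\beta=1$. Admissibility follows from Proposition~\ref{verbal}.
\end{proof}

\subsection{Stable associative algebras}
We need two known facts. A retract of a polynomial algebra $k[x_1,\dots,x_n]$ over a field $k$ is isomorphic to $k[x]$ if it has dimension one \cite{Co}. A homomorphism between flat finitely presented commutative algebras over a ring is an isomorphism if it becomes one over the residue field of each prime ideal \cite[17.9.5]{EGA}.

\begin{prop}\label{assoc}
Let $H_1,H_2\in\Ass$-$P$, and let $H_1$ be stable. Then there is an identification $P_1\cong P_2$ under which $\Phi$ is isomorphic to an admissible mutation.
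\end{prop}

\begin{proof}
By stability, $\Th_1$ contains every commutative associative $P_1$-algebra $B$. For $c\in B$, apply $\Phi$ to the endomorphism $\ep\mapsto c\ep$ of $B[\ep]$. The result fixes $\Phi B$ and multiplies $E\otimes B$ by $c$. Hence $b\cdot(e\otimes c)=e\otimes u_B(b)c$. Since $\Phi(B[\ep])$ is associative, $u_B$ is a ring homomorphism.

We show that $u_B$ is bijective. Let $S$ be the largest commutative quotient of $Q$. It is a retract of a polynomial algebra over $P_1$, so it is flat and finitely presented. By \eqref{rep} we have $\Phi B=\Hom(S,B)$, so $u$ comes from a homomorphism $P_1[x]\to S$. It therefore suffices to treat algebras $B$ over the residue field $k$ of a prime ideal of $P_1$.

The zero of $\Phi k$ is a $k$-point of the domain $S\otimes k$. By \eqref{kernel}, the tangent space at this point is $E\otimes k$, which is one-dimensional. So $S\otimes k$ has dimension at most one and is not $k$. It is a retract of a polynomial algebra, and therefore $S\otimes k=k[x]$. We may take our point as the origin.

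Now, on $k$-algebras, $\Phi B$ is the set $B$ with zero $0$ and with a product given by a polynomial $m(x,y)\in k[x,y]$. This product has a unit, so $d=\deg_xm\ge1$. Comparing degrees in $x$ in $m(m(x,y),z)=m(x,m(y,z))$ gives $d^2\le d$. Hence $d=1$, and likewise $\deg_ym=1$. Since $m(x,0)=m(0,y)=0$, we get $m=\kappa xy$ with $\kappa\in k^\times$. Then $m(b,\ep)=\kappa b\ep$, so $u_B(b)=\kappa b$, which is bijective.

Taking $B=P_1$, we identify $P_2$ with $P_1$. All $u_B$ are now isomorphisms of algebras. In particular $\Phi(P_1[x])\cong P_1[x]$ is freely generated in $\Th_2$ by $u^{-1}(x)$. Proposition~\ref{verbal} carries the structure of $\Phi A$ to $A$ for every $A\in\Th_1$. On commutative subalgebras $\theta=u^{-1}$, so the new structure agrees there with the old one. In particular $0$, $1$ and the multiplications by scalars are unchanged.

Denote the new sum and product by $\oplus$ and $\circ$. In $W_1(x,y)[t]$ we have $t\circ a=ta=a\circ t$ for all $a$. The distributive and associative laws give
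\[
tx\oplus ty=t(x\oplus y),\qquad (tx)\circ y=t(x\circ y)=x\circ(ty).
\]
So the word $x\oplus y$ has degree one and the word $x\circ y$ is bilinear. Since $0$ and $1$ are neutral for them, $x\oplus y=x+y$ and $x\circ y=\alpha xy+(1-\alpha)yx$. Admissibility follows from Proposition~\ref{verbal}.
\end{proof}

\section{Algebras without unit}

\subsection{Anticommutative algebras}

\begin{prop}\label{anti}
Let $H_1,H_2$ be anticommutative algebras which have enough scalars. After the scalars are identified, $\Phi A$ is geometrically equivalent to $A$ for every $A\in\Th_1$.
\end{prop}

\begin{proof}
Here $W_2(x)=P$ is abelian, so $Q$ is an abelian algebra and an invertible module. As $\Lambda^2Q=0$, every linear map $Q\to A$ is a homomorphism. Thus \eqref{rep} identifies $\Phi A$ with the set $\Hom_P(Q,A)$, compatibly with multiplication by scalars. Denote the sum and product of $\Phi A$ by $\oplus$ and $\circ$.

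Let $i_1,i_2:Q\to U$ be the coproduct of two copies of $Q$ in $\Th_1$. It is a retract of a free algebra, so it has enough scalars. Apply to $i_1\oplus i_2$ and $i_1\circ i_2$ the endomorphisms of $U$ that multiply $i_1$ and $i_2$ by scalars. We find that $i_1\oplus i_2$ has values in $i_1Q+i_2Q$, and that $i_1\circ i_2$ has values in $(i_1Q)(i_2Q)$. The two projections $U\to Q$ show that $i_1\oplus i_2=i_1+i_2$. The map $i_1\circ i_2$ lifts to a linear map $Q\to Q\otimes Q$, which has the form $v\mapsto v\otimes c$ for some $c\in Q$. By naturality, for all $f,g\in\Phi A$,
\[
f\oplus g=f+g,\qquad (f\circ g)(v)=f(v)g(c).
\]

Let $J\subset P$ be the annihilator of $xy\in W_1(x,y)$. The last formula remains true if $c$ is replaced by any $c'\in c+JQ$. So each map $f\mapsto f(c')$ is a homomorphism $\Phi A\to A$.

These homomorphisms separate points, because $c+JQ$ generates $Q$. Indeed, otherwise there is a maximal ideal $\mathfrak p\supset J$ with $c\in\mathfrak pQ$. The algebra $D=W_1(x,y)/\mathfrak pW_1(x,y)$ is not abelian, since its bilinear component is $P/\mathfrak p$. But the formula shows that $\Phi D$ is abelian, contrary to Proposition~\ref{abelian}.

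Thus $\Phi A$ embeds in a power of $A$. By symmetry $A$ embeds in a power of $\Phi A$.
\end{proof}

\subsection{Equivalences on nilpotent algebras}
For the rest of this section $P$ is an infinite field, $H_1,H_2$ are arbitrary nonzero algebras without unit, and the scalars are identified.

\begin{prop}\label{nilp}
There is $\alpha\in P$ with $2\alpha\ne1$ such that $\Phi A\cong A^{(\alpha)}$, naturally in the nilpotent algebra $A\in\Th_1$.
\end{prop}

\begin{proof}
The algebra $G=\Phi W_1(x)$ is projective, and $G/G^2$ is one-dimensional. Fix a basis vector $e_2$ of $G/G^2$. The endomorphisms $\delta_\lambda=\Phi(x\mapsto\lambda x)$ of $G$ commute. They act on $G/G^2$ by $\lambda$, hence on $G^k/G^{k+1}$ by $\lambda^k$.

Given $n$, choose $\mu\in P$ such that $\mu,\dots,\mu^{n-1}$ are distinct. The $\mu$-eigenspace of $\delta_\mu$ in $G/G^n$ maps isomorphically onto $G/G^2$ and is invariant under all $\delta_\lambda$. So $e_2$ has a unique lift $e_n\in G/G^n$ with $\delta_\lambda e_n=\lambda e_n$ for all $\lambda$. By uniqueness these lifts are compatible.

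A homomorphism to a nilpotent algebra is surjective if it is surjective modulo the square. So $x\mapsto e_n$ defines a surjection $W_2(x)/W_2(x)^n\to G/G^n$, which is bijective modulo squares. It has a section because $G$ is projective, and the section is surjective for the same reason. Hence it is an isomorphism.

For nilpotent $A$ and large $n$ we therefore obtain natural bijections
\[
A=\Hom(W_1(x),A)\cong\Hom(G,\Phi A)\cong\Phi A,\qquad a\mapsto\Phi(s_a)e_n .
\]
They commute with multiplication by scalars, by the choice of $e_n$. Carry the sum and product of $\Phi A$ to $A$. On algebras with $A^n=0$ they are given by elements $x\oplus y$ and $x\circ y$ of $W_1(x,y)/W_1(x,y)^n$. Compatibility with scalars forces $x\oplus y$ to have degree one and $x\circ y$ to be bilinear. Thus $x\oplus y=x+y$ and $x\circ y=\alpha xy+\beta yx$, and the coefficients for $n=3$ serve for all $n$. The functor $\Psi$ has a description of the same kind.

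We may assume that $\alpha\ne\pm\beta$. Indeed, suppose $\beta=s\alpha$ with $s=\pm1$. Then the nilpotent algebras of $\Th_2$ satisfy $yx=sxy$. By the description of $\Psi$, so do those of $\Th_1$, and we can replace $(\alpha,\beta)$ by $(\alpha+s\beta,0)$. If this is $(0,0)$, all nilpotent algebras of both varieties are abelian, and we take $(1,0)$. Finally, the natural rescaling $a\mapsto(\alpha+\beta)a$ reduces us to $\alpha+\beta=1$.
\end{proof}

\subsection{From nilpotent algebras to all algebras}
The bijections just constructed come from a formal series, which cannot be evaluated in an arbitrary algebra. The next proof shows that all but finitely many terms of such a series annihilate every algebra of the variety. The isomorphisms it produces are not claimed to be natural.

\begin{prop}\label{global}
Let $\Phi$ be an autoequivalence of a variety $\Th$ of $P$-algebras without unit. Suppose that there are isomorphisms $\eta_N:\Phi N\to N$, natural in the nilpotent algebra $N\in\Th$. Then $\Phi A\cong A$ for every $A\in\Th$.
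\end{prop}

\begin{proof}
For a free algebra $W$ let $\widehat W=\varprojlim W/W^n$. Its elements are infinite sums of homogeneous words, and $W$ consists of the finite sums. The maps $\Phi W\to\Phi(W/W^n)\cong W/W^n$ define a homomorphism $j_W:\Phi W\to\widehat W$, natural in $W$. It is injective, because $\Phi$ preserves the embedding $W\to\prod W/W^n$. Denote its image by $W^\flat$.

By naturality, the algebras $W^\flat$ are closed under substitution of words for the variables. By Proposition~\ref{abelian}, the projection $W^\flat\to W/W^2$ is surjective with kernel $(W^\flat)^2$. In particular $W(x)^\flat$ contains a series $e(x)$ with linear term $x$.

\smallskip
\emph{Step 1. If $v=\sum v_n\in W^\flat$, with $v_n$ of degree $n$, then $v_ny=yv_n=0$ are identities of $\Th$ for all large $n$. Here $y$ is a new variable.}

Choose a free algebra $U=W(z_1,\dots,z_k)$ and homomorphisms $i:Q\to U$, $r:U\to Q$ with $ri=1$. Put $f=j_U(\Phi(i)\xi)\in\widehat U$. Let $W'$ be obtained from $W$ by adjoining the free generator $y$. The element $v\,e(y)$ lies in $W'^\flat$, so by \eqref{rep} it corresponds to a homomorphism $g:Q\to W'$. By naturality,
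\[
v\,e(y)=f(g_1,\dots,g_k),\qquad g_l=gr(z_l)\in W' .
\]
The substitution $y\mapsto0$ kills $v\,e(y)$. Since $j_W$ and \eqref{rep} are injective, its composite with $g$ is zero. So every homogeneous component of every $g_l$ involves $y$.

Compare the parts of degree one in $y$. On the left we get $vy$. On the right only the linear term of $f$ contributes, so we get a finite sum. Hence $v_ny=0$ for large $n$. The element $e(y)v$ gives the other identity.

\smallskip
\emph{Step 2. We have $(W^\flat)^2=W^2$.}

Step 1 gives $(W^\flat)^2\subset W^2$. For the converse we apply this inclusion to $\Psi$. Fix an isomorphism $\tau:\Psi\Phi\to1$ and put $\eta'_N=\tau_N\Psi(\eta_N)^{-1}:\Psi N\to N$. Write $\Phi W$ as a retract of a free algebra $V$, by maps $i':\Phi W\to V$ and $r':V\to\Phi W$.

Let $w\in W^2$. The element $b=\Psi(i')\tau_W^{-1}(w)$ lies in $(\Psi V)^2$. By the inclusion for $\Psi$, there is $v\in V^2$ such that $h(v)=\eta'_N\Psi(h)(b)$ for every homomorphism $h$ from $V$ to a nilpotent algebra $N$. Let $\pi:W\to N=W/W^n$ be the projection, and take $h=\eta_N\Phi(\pi)r'$. Then
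\[
\eta_N\Phi(\pi)(r'v)=\tau_N\Psi\Phi(\pi)\tau_W^{-1}(w)=\pi(w).
\]
This holds for every $n$. So $w=j_W(r'v)$, and $r'v\in(\Phi W)^2$.

\smallskip
\emph{Step 3. The operations of $\Phi A$.}

By Step 2, the elements of $W^\flat$ without linear term are exactly the elements of $W^2$. In particular, the series
\[
e(x+y)-e(x)-e(y),\qquad e(xy),\qquad d_\lambda(x)=\lambda e(x)-e(\lambda x)
\]
are finite sums. Also, we may delete finitely many nonlinear terms from $e$ and remain in $W(x)^\flat$. Using Step 1 and the first two series, we may therefore assume that $e(x)=x+\sum_{n\ge2}a_n(x)$, where every homogeneous term $a_n$ satisfies
\[
a_n(x)y=ya_n(x)=0,\qquad a_n(x+y)=a_n(x)+a_n(y),\qquad a_n(xy)=0 .
\]
Then $w\mapsto e(w)$ is a natural ring homomorphism $W\to W^\flat$. It is the identity on $W^2$ and induces the identity on $W/W^2$, so it is bijective. Moreover $\lambda e(w)=e(\lambda w+d_\lambda(w))$.

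By Proposition~\ref{verbal}, every $\Phi A$ is isomorphic to the ring $A$ with the new multiplication by scalars
\[
\lambda*a=\lambda a+d_\lambda(a).
\]
Each $d_\lambda$ is a finite linear combination of the $a_n$. So it vanishes on $A^2$, and its values lie in $A^2$ and annihilate $A$.

\smallskip
\emph{Step 4. The isomorphism.}

Choose elements $b_i\in A$ which form a basis modulo $A^2$, and put
\[
\varphi\Bigl(\sum\lambda_ib_i+c\Bigr)=\sum\lambda_i*b_i+c\qquad(c\in A^2).
\]
This map is linear from the old structure to the new one. It is the identity on $A^2$ and on $A/A^2$, so it is bijective. As $\varphi(a)-a$ annihilates $A$, we have $\varphi(a)\varphi(a')=aa'=\varphi(aa')$.
\end{proof}

\section{Coincidence of geometries}

\begin{thm}\label{main}
Let $H_1,H_2$ be nonzero algebras over a commutative ring $P$. Assume one of the following:
\begin{enumerate}
\item[(a)] $P$ is an infinite field;
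\item[(b)] $H_1,H_2$ have enough scalars, and both are algebras with unit or both are anticommutative;
\item[(c)] $H_1,H_2\in\Ass$-$P$, and $H_1$ is stable.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}
\item[1)] The categories $K(H_1)$ and $K(H_2)$ are equivalent.
\item[2)] They are isomorphic.
\item[3)] They are correctly isomorphic.
\item[4)] $H_2$ is geometrically equivalent to an algebra semi-isomorphic to an admissible mutation $H_1^{(\alpha)}$.
\end{enumerate}
For commutative and for anticommutative algebras one can take $\alpha=1$.
\end{thm}

\begin{proof}
The implication 4)$\Rightarrow$3) follows from Section 1, and 3)$\Rightarrow$2)$\Rightarrow$1) is clear. Assume 1), and take $\Phi$ from Proposition~\ref{extend}. In cases (b) and (c), condition 4) follows from Propositions \ref{unital}, \ref{assoc} and~\ref{anti}, and the last of these gives $\alpha=1$. By Proposition~\ref{scalars}, this also covers case (a) for algebras with unit and for anticommutative algebras.

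It remains to treat case (a) for algebras without unit. Identify the scalars and take $\alpha$ from Proposition~\ref{nilp}. The functor $M:A\mapsto A^{(\alpha)}$ is an automorphism of the category of all algebras. The varieties $M(\Th_1)$ and $\Th_2$ have the same nilpotent members. Their free algebras are graded, hence residually nilpotent, so the varieties coincide. Proposition~\ref{global}, applied to $M^{-1}\Phi$, gives $\Phi H_1\cong H_1^{(\alpha)}$.
\end{proof}

\section{The varieties $\Com$-$P$, $\Ass$-$P$ and $\Lie$-$P$}

\subsection{$\Th=\Com$-$P$}
Let $P$ be a field. In this variety, geometric equivalence means having the same quasi-identities \cite[\S2.2 and Theorem 3]{Pl}.

\begin{thm}\label{com}
\textup{(i)} Let $H_1,H_2\in\Com$-$P$ be nonzero, and suppose that $H_1$ satisfies no identity $f(x)=0$ with $0\ne f\in P[x]$. This is automatic for infinite $P$. Then $K(H_1)$ and $K(H_2)$ are equivalent if and only if $H_2$ has the same quasi-identities as an algebra semi-isomorphic to $H_1$.

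\textup{(ii)} For every finite field $P$ there are finite algebras $H,H^\circ\in\Com$-$P$ such that $K(H)=K(H^\circ)$, but $H^\circ$ is not geometrically equivalent to any algebra semi-isomorphic to $H$.
\end{thm}

\begin{proof}
(i) The variety $\Var(H_1)$ contains the infinite domain $P[x]$, so it equals $\Com$-$P$. Hence $H_1$ is stable, and Theorem~\ref{main}(c) applies.

(ii) Let $P=\F_q$, $k=\F_{q^3}$ and $d=q+q^8$. Let $B$ be the quotient of $k[z_i,w_i:i\in\mathbb Z/3]$ by the three products $z_iw_i$ and all monomials of degree greater than $d$. Consider the automorphism of $B$ which raises scalars to the $q$th power and sends $z_i,w_i$ to $z_{i+1},w_{i+1}$. Let $H$ be its fixed ring. By Galois descent, $H=P\oplus N$ is a graded algebra with $H\otimes_Pk=B$. It is generated by its component of degree one,
\[
V=\Bigl\{\sum_i\bigl(a^{q^i}z_i+b^{q^i}w_i\bigr):a,b\in k\Bigr\}.
\]

Since $q^9>d$, the word $\bar x=x-x^{q^9}$ gives the projection $H\to N$. Put
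\[
\beta(x,y)=\bar x^{\,q}\bar y^{\,q^8}+\bar x^{\,q^8}\bar y^{\,q},\qquad x\circ y=xy+\beta(x,y).
\]
The map $\beta$ is symmetric and $P$-bilinear. It has values in $N^d$ and vanishes if an argument lies in $P+N^2$. So $1$ is a unit for $\circ$, and every $\circ$-product of three or more elements of $N$ equals their old product. Hence $H^\circ=(H,\circ)$ lies in $\Com$-$P$, and the powers of the ideal $N$ are the same in both algebras. The words $\bar x$ and $\beta(x,y)$ have the same values in $H^\circ$ as in $H$. Therefore $xy=x\circ y-\beta(x,y)$ is a verbal operation of $H^\circ$, and $K(H)=K(H^\circ)$.

Let $g$ be a product of $d$ nonzero elements of $V$ in which all $q^6-1$ such elements occur. Setting all variables except $z_0,w_1$ equal to zero turns each factor into a nonzero linear form, so $g\ne0$.

Suppose that $H^\circ$ is geometrically equivalent to an algebra semi-isomorphic to $H$. That algebra embeds in a power of $H^\circ$. So there is a semilinear ring homomorphism $f:H\to H^\circ$ with $f(g)\ne0$. It maps $N$ into $N$. Since $N^{d+1}=0$, it maps no nonzero element of $V$ into $N^2$. Thus $f$ is bijective on $N/N^2$, hence surjective, hence bijective. Extend its field automorphism to $k$. We obtain a ring isomorphism $f:B\to(B,\circ)$, where $\circ$ and $\beta$ are extended $k$-bilinearly. It preserves each ideal $B_{\ge n}$.

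The $k$-linear extension of the map $v\mapsto v^{q^n}$ on $V$ sends $z_i$ to $z_{i-n}^{q^n}$ and $w_i$ to $w_{i-n}^{q^n}$. Therefore
\[
\beta(z_0,w_0)=z_2^{q}w_1^{q^8}+z_1^{q^8}w_2^{q}.
\]
Choose linear forms $z,w\in B$ with $f(z)\equiv z_0$ and $f(w)\equiv w_0$ modulo $B_{\ge2}$. Then $f(zw)=f(z)\circ f(w)$ lies in $B_{\ge3}$, so the quadratic element $zw$ is zero. This gives
\[
f(z)f(w)=-\beta(z_0,w_0).
\]
Send $z_0$ to $X$, send $z_2$ and $w_1$ to $T$, and send the other variables to $0$. In $k[X,T]/(X,T)^{d+1}$ we get $(X+h_1)h_2=-T^d$ with $h_1\in(X,T)^2$. If the left side is nonzero, its lowest homogeneous component is divisible by $X$. This is a contradiction.
\end{proof}

For the related question of categorical equivalence of finite rings, see \cite{KW}.

\subsection{$\Th=\Ass$-$P$}
The conjecture of \cite[\S7.2]{Pl} assumes that the algebras satisfy no identities beyond those of $\Ass$-$P$. Over an infinite field it is enough to exclude a single identity.

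\begin{thm}\label{ass}
Let $P$ be a field and let $H_1,H_2\in\Ass$-$P$ be nonzero. Suppose that $H_1$ is stable, which is automatic for infinite $P$, and does not satisfy $[[x,y],z]=0$. Then $K(H_1)$ and $K(H_2)$ are equivalent if and only if $H_2$ is geometrically equivalent to an algebra semi-isomorphic to $H_1$ or to its opposite.
\end{thm}

\begin{proof}
The mutation in condition 4) must be associative. Since
\[
(x\circ y)\circ z-x\circ(y\circ z)=\alpha(1-\alpha)[y,[x,z]],
\]
we get $\alpha=0$ or $\alpha=1$.
\end{proof}

The excluded identity is a true exception. Let $A_\kappa$ be the $\mathbb Q$-algebra with basis $1,x,y,xy$ and relations $x^2=y^2=0$, $yx=\kappa xy$. Then $A_2^{(5/4)}\cong A_3$, so $A_2$ and $A_3$ have the same geometry. Both have a unique minimal ideal, and $A_2$ is isomorphic to its opposite. The conclusion of Theorem~\ref{ass} would therefore give $A_2\cong A_3$. This is false: modulo $xy$, the elements of square zero are the multiples of $x$ and of $y$, so the pair $\{\kappa,\kappa^{-1}\}$ is an invariant.

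\subsection{$\Th=\Lie$-$P$}
In this subsection $[x,y]$ denotes the Lie product.

\begin{thm}\label{lie}
\textup{(i)} Let $H_1,H_2$ be nonzero Lie algebras which have enough scalars. Then $K(H_1)$ and $K(H_2)$ are equivalent if and only if $H_2$ is geometrically equivalent to an algebra semi-isomorphic to $H_1$.

\textup{(ii)} Over every finite field there are arbitrarily large families of finite Lie algebras with the same category of algebraic sets, no two of which are related as in \textup{(i)}.
\end{thm}

\begin{proof}
Part (i) is contained in Theorem~\ref{main}(b). For (ii), let $P=\F_q$, choose a prime $\ell>q$, and put $k=\F_{q^\ell}$. For $\theta\in k\setminus P$ let $L_\theta$ be the space $P\oplus k$ with the Lie product
\[
[(a,m),(b,n)]=(0,\theta(an-bm)).
\]

No nontrivial element of the Galois group of $k/P$ maps $\theta$ to $c\theta$ with $c\in P$. Indeed, taking norms would give $c^\ell=1$, hence $c=1$ and $\theta\in P$. So the points $(a\theta,b\theta)$ with $0\ne(a,b)\in P^2$ define distinct maximal ideals of $P[X,Y]$, each with residue field $k$. Given $\theta'\in k\setminus P$, the Chinese remainder theorem provides a polynomial $\sum c_{ij}X^iY^j$ over $P$ which takes the value $\theta'/\theta$ at all these points. Evaluated in $L_\theta$, the word
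\[
\sum c_{ij}(\operatorname{ad}x)^i(\operatorname{ad}y)^j[x,y]
\]
is the product of $L_{\theta'}$. Thus all $L_\theta$ have the same verbal operations, and so the same category of algebraic sets.

Every nonzero ideal of $L_\theta$ contains $k$. So if $L_\theta$ and $L_{\theta'}$ are related as in (i), some semilinear homomorphism $L_\theta\to L_{\theta'}$ is injective, hence bijective. It preserves the derived algebra $k$ and sends $(1,0)$ to some $(a,m)$ with $a\ne0$. Comparing the minimal polynomials of the adjoint operators on $k$, we get $a\theta'\in\Aut(k)\theta$. For fixed $\theta$ this leaves at most $q^2\ell$ values of $\theta'$ out of $q^\ell-q$. Now let $\ell$ grow.
\end{proof}

For example, by (i) two torsion-free Lie rings have equivalent categories of algebraic sets if and only if they are geometrically equivalent.

\subsection{The ground ring. Problems}

\begin{thm}\label{ring}
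Let $P$ be a commutative ring, and let $\Th$ be $\Com$-$P$, $\Ass$-$P$ or $\Lie$-$P$. Conditions \textup{1)--4)} of Theorem~\ref{main} are equivalent for all nonzero $H_1,H_2\in\Th$ if and only if $P$ has no finite residue field.
\end{thm}

\begin{proof}
If $P$ has no finite residue field, apply Proposition~\ref{scalars} and Theorem~\ref{main}(b). Otherwise take the examples of Theorems \ref{com}(ii) and \ref{lie}(ii) over a finite residue field, and regard them as $P$-algebras. Their admissible mutations are isomorphic to the algebras themselves. So they satisfy 3) but not 4).
\end{proof}

Two cases are not settled here.

\begin{prob}
Find the analogue of condition \textup{4)} for algebras without unit that are not anticommutative, over a ring without finite residue fields which is not a field.
\end{prob}

\begin{prob}
For a finite commutative algebra over a finite field, describe explicitly all commutative algebras with the same geometry.
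\end{prob}

\end{document}
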